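# Splitting formulas for degeneracy loci of two partial isotropic flags

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tamvakis's positive splitting formulas for the double Schubert polynomials of types B, C and D require one of the two flags to contain a maximal isotropic subbundle. We remove this hypothesis. We introduce two-sided theta and eta polynomials and show that they form a basis of the span of the restricted double mixed Stanley functions. We also give a positive combinatorial rule for the expansion in this basis.

## 1. Introduction

### 1.1 Setting

We follow the conventions of [T]. Let $W_\infty=\bigcup W_n$ be the group of signed permutations. Let $\Gamma$ be the ring of Schur $Q$-functions in variables $X$, and put $Q(t)=\sum Q_it^i$. The type C double Schubert polynomials are $\mathfrak C_w\in\Gamma[Y,Z]$.

Let $\mathfrak a=(a_1<\dots<a_p)$ and $\mathfrak b=(b_1<\dots<b_q)$ contain the descents of $w$ and $w^{-1}$, respectively. Put
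$$k=a_1,\qquad l=b_1,\qquad Y_i=\{y_{a_{i-1}+1},\dots,y_{a_i}\},\qquad Z_j=\{z_{b_{j-1}+1},\dots,z_{b_j}\},$$
with $a_0=b_0=0$. Then $\mathfrak C_w$ represents a degeneracy locus $\mathfrak X_w$ for two partial isotropic flags
$$E_{n-a_p}\subset\dots\subset E_{n-k},\qquad F_{n-b_q}\subset\dots\subset F_{n-l}\tag{1}$$
in a symplectic bundle $V$ of rank $2n$.

Call $w$ **$(k,l)$-increasing** if $0<w_1<\dots<w_k$ and $0<w^{-1}_1<\dots<w^{-1}_l$. For such $w$, let $J_w$ be obtained from $\mathfrak C_w$ by setting $y_i=z_j=0$ for $i>k$ and $j>l$. This is the restricted double mixed Stanley function $J_w(X;Y_{(k)}/Z_{(l)})$ of [T, §3.5].

A reduced factorization $u_1\cdots u_{p+q-1}=w$ is *compatible* if $u_j\in 1_{b_{q-j}}\times S_\infty$ for $j<q$, and $u_j\in1_{a_{j-q}}\times S_\infty$ for $j>q$. The factor $u_q$ is then $(k,l)$-increasing. Let $G_u=\sum a^u_\lambda s_\lambda$ be the type A Stanley function. By [T, Prop. 3.9],
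$$\mathfrak C_w=\sum G_{u_1}(0/Z_q)\cdots G_{u_{q-1}}(0/Z_2)\;J_{u_q}\;G_{u_{q+1}}(Y_2)\cdots G_{u_{p+q-1}}(Y_p),\tag{2}$$
summed over compatible factorizations.

### 1.2 Previous results

In type A, Buch, Kresch, Tamvakis and Yong [BKTY] gave a positive formula for two arbitrary partial flags.

In the other classical types, the best general result I know is that of Tamvakis [T1], reproved as the main theorems of [T] (Theorems 3.11 and 4.14). It **assumes $b_1=0$** ($b_1=\Box$ in type D), and expands $J_{u_q}$ in the theta or eta polynomials of [BKT1, BKT2].

For general $k,l$, [T, §3.5] states that there is "no clear analogue" of this expansion. The two substitutes offered there have terms that are not invariant under the symmetries of $w$. For example, when $k=l=1$, one of them reads
$$J_{231}=\Theta_2(X;y_1)-z_1\Theta_1(X;y_1)+z_1^2 .$$
The first two terms are not characteristic classes of the flags (1).

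Raising operator formulas are known for special elements $w$ [IM, TW, AF], including the amenable elements of [T2]. Marberg [Ma] has extended the expansion with $k=l=0$ to $K$-theory. None of these results treats arbitrary $w$ with $k,l>0$.

### 1.3 New results

Define
$$c(t)=Q(t)\prod_{i\le k}(1+y_it)\prod_{j\le l}(1-z_jt),\qquad g(t)=Q(t)\,\frac{\prod_{i\le k}(1+y_it)}{\prod_{j\le l}(1+z_jt)},$$
with coefficients $c_i$ and $g_i$.

A **shape** is a pair $\lambda=(\mu|\nu)$, where $\mu=(\mu_1>\dots>\mu_r>k+l)$ with $r\ge0$, and $\nu$ is a partition with $\nu_{l+1}\le k$. Write $(\lambda_1,\lambda_2,\dots)=(\mu_1,\dots,\mu_r,\nu_1,\nu_2,\dots)$. This sequence need not be a partition. Put
$$\mathcal C(\lambda)=\{(i,j): i<j,\ i\le r,\ \lambda_i+\lambda_j>2k+j-i\}.$$
Let $R_{ij}$ raise the $i$-th subscript by one and lower the $j$-th by one. The **two-sided theta polynomial** is
$$\Theta_\lambda=\prod_{i<j}(1-R_{ij})\prod_{(i,j)\in\mathcal C(\lambda)}(1+R_{ij})^{-1}\;c_{\lambda_1}\cdots c_{\lambda_r}\,g_{\lambda_{r+1}}g_{\lambda_{r+2}}\cdots.\tag{3}$$
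When $l=0$, shapes are $k$-strict partitions, $c=g$, and (3) is the theta polynomial of [BKT1].

**Theorem 1.** *Let $k,l\ge 0$. The $\Theta_\lambda$ form a $\mathbb Z$-basis of the $\mathbb Z$-span of the $J_w$, for $w$ $(k,l)$-increasing. The coefficients in*
$$J_w=\sum_\lambda N^w_\lambda\,\Theta_\lambda$$
*are nonnegative. They count triples of leaves of explicit transition trees, by rule (13) below.*

**Theorem 2.** *For all $w,\mathfrak a,\mathfrak b$ as in §1.1, with no condition on $a_1$ or $b_1$,*
$$\mathfrak C_w=\sum_{\underline\lambda}f^w_{\underline\lambda}\;s_{\lambda^1}(0/Z_q)\cdots s_{\lambda^{q-1}}(0/Z_2)\;\Theta_{\lambda^q}\;s_{\lambda^{q+1}}(Y_2)\cdots s_{\lambda^{p+q-1}}(Y_p).\tag{4}$$
*Here $\lambda^q$ is a shape, the other $\lambda^i$ are partitions, and*
$$f^w_{\underline\lambda}=\sum N^{u_q}_{\lambda^q}\prod_{i\ne q}a^{u_i}_{\lambda^i}\ \ge 0,$$
*summed over compatible factorizations. The coefficients of the nonzero terms are unique. Every term is invariant under the right action of $s_i$ for $i\notin\mathfrak a$, and under the left action of $s_j$ for $j\notin\mathfrak b$.*

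The geometrization map of [T, §5] sends $c$ and $g$ to the total Chern classes
$$c(V-E_{n-k}-F_{n-l})\quad\text{and}\quad c(V-E_{n-k}-F_{n-l}^\perp).$$
It sends the Schur factors to Chern polynomials of the successive quotients in (1). Under the hypotheses of [T, §5], formula (4) therefore expresses $[\mathfrak X_w]$ using only the given bundles. Type B follows because $\mathfrak B_w=2^{-s(w)}\mathfrak C_w$, where $s(w)$ is the number of negative entries.

In type D, $(k,l)$-increasing means that $|w_1|<w_2<\dots<w_k$, and likewise for $w^{-1}$ and $l$. Let $I_w$ be the corresponding restriction of $\mathfrak D_w$. In §7 we define explicit polynomials $H^\pm_\lambda$ in the $c_i$, the $g_i$, and the Euler classes $y_1\cdots y_k$ and $z_1\cdots z_l$. The two signs are identified when $\nu_l<k$.

**Theorem 3.** *Let $k,l\geq1$. The $H^\pm_\lambda$ form a $\mathbb Z$-basis of the $\mathbb Z$-span of the $I_w$. Each $I_w$ expands in this basis with nonnegative coefficients, given by rule (18). Consequently, for $a_1,b_1\ge2$, Theorem 2 holds for $\mathfrak D_w$ with these polynomials and coefficients.*

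In the conventions of [T], the only other type D cases are $b_1=\Box$ and $a_1=\Box$. They are covered by [T, Thm. 4.14], applied to $w$ or $w^{-1}$.

For $l=0$, the basis consists of functions $J_w$. We show in §8 that no positive basis of that kind exists for $k=l=1$. Our proof instead stops the transition process at certain *terminal* elements. It then expresses their Schubert polynomials through products of two type A Schubert polynomials (Proposition 8).

## 2. Preliminaries

We write $\nu^*$ for the conjugate of a partition $\nu$. The symbol $\delta$ denotes the staircase $(n-1,\dots,1,0)$ of the length required by the context. We put $w(-i)=-w(i)$, $z_{-i}=-z_i$, $Y_{(k)}=(y_1,\dots,y_k)$ and $Y_{>k}=(y_{k+1},y_{k+2},\dots)$, and similarly for $Z$.

### 2.1 Quoted results

**(Q1) Divided differences** [IMN], [T, §3.1]. For $i\ge1$, the automorphisms $s_i^y$ and $s_i^z$ exchange adjacent variables. The automorphism $s_0^y$ negates $y_1$ and multiplies $Q(t)$ by $(1+y_1t)/(1-y_1t)$. The automorphism $s_0^z$ negates $z_1$ and multiplies $Q(t)$ by $(1-z_1t)/(1+z_1t)$. Put
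$$\partial_i^y=\frac{1-s_i^y}{y_i-y_{i+1}},\quad \partial_0^y=\frac{1-s_0^y}{-2y_1},\quad \partial_i^z=\frac{1-s_i^z}{z_{i+1}-z_i},\quad \partial_0^z=\frac{1-s_0^z}{2z_1}.$$
Then $\partial^y_i\mathfrak C_w=\mathfrak C_{ws_i}$ and $\partial_i^z\mathfrak C_w=\mathfrak C_{s_iw}$ when the length drops, and the result is $0$ otherwise. These equations and the constant terms characterize the $\mathfrak C_w$, which are linearly independent.

Note that $c(t)$ and $g(t)$ are fixed by $s_i^y$ for $i\neq k$ and by $s_j^z$ for $j\ne l$.

**(Q2) Chevalley formula** [IMN, Lemma 6.8]. Let $t_{hi}$ be the reflection exchanging $h\leftrightarrow i$ and $-h\leftrightarrow-i$. For $i\ge1$,
$$(y_i-z_{v(i)})\,\mathfrak C_v=\sum_{j>i}\mathfrak C_{vt_{ij}}-\sum_{h<i,\ h\neq0}\mathfrak C_{vt_{hi}}.$$
Here $h$ may be negative. Only elements of length $\ell(v)+1$ are included, and there are finitely many of them.

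**(Q3) Longest element** [IMN, Thm. 1.2], [T, Prop. 3.2]. Let $c^{(j)}$ be the series $c$ for $k=l=j$. For the longest element $w_0\in W_n$,
$$\mathfrak C_{w_0}=\prod_{i<j}\frac{1-R_{ij}}{1+R_{ij}}\;c^{(n-1)}_{2n-1}c^{(n-2)}_{2n-3}\cdots c^{(0)}_1 .$$

**(Q4) The case $l=0$** [T1, Thm. 1]. If $w$ is $(k,0)$-increasing, then $J_w=\sum_\kappa e^w_\kappa\Theta_\kappa$, summed over $k$-strict partitions $\kappa$. The coefficient $e^w_\kappa$ counts the leaves of shape $\kappa$ in the $k$-transition tree of $w$. For the $k$-Grassmannian element $w_\kappa$, we have $J_{w_\kappa}=\Theta_\kappa$.

**(Q5) Permutations.** In the nilCoxeter notation of [T, §3.5], $J_w=\langle\tilde A(Z_{(l)})C(X)A(Y_{(k)}),w\rangle$. For $w\in S_\infty$ we may set the generator $u_0$ to zero, which turns $C(x)$ into $A_1(x)\tilde A_1(-x)$. So $J_w$ is then the image of $G_w$ under the specialization $e_i\mapsto g_i$ of the elementary symmetric functions. If $w$ avoids the pattern $2143$, then $G_w$ is the Schur function indexed by the sorted code of $w$ [M1, Ch. VII].

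**(Q6) Type A Schubert polynomials** [M1]. A *word* is a finite sequence of distinct positive integers. We identify it with the permutation obtained by appending the unused integers in increasing order. The $\mathfrak S_\sigma$, for words $\sigma$ of length $n$, form a basis of $\mathbb Z[x_1,\dots,x_n]$. For a decreasing word,
$$\mathfrak S_\sigma(x;z)=\prod_i\prod_{j<\sigma_i}(x_i-z_j).$$

### 2.2 Creation operators

We use the standard vertex operators for $Q$-functions [J], [M2, III.8]. Let $T_t:\Gamma[Y,Z]\to\Gamma[Y,Z][t^{-1}]$ be the $\mathbb Z[Y,Z]$-algebra map with
$$T_tQ(s)=Q(s)\,\frac{1-s/t}{1+s/t}.$$
It respects the defining relations $Q(s)Q(-s)=1$, and it commutes with all $s_i^y$ and $s_i^z$.

Put $\psi_jF=[t^j]\,Q(t)T_tF$. Under coefficient extraction, $t_j/t_i$ acts as $R_{ij}$. Hence $\psi_{\alpha_1}\cdots\psi_{\alpha_n}1$ is the Schur $Q$-function $Q_\alpha$. For $f(x)=\sum f_jx^j$ with $f_j\in\mathbb Z[Y,Z]$, put
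$$L(f)=\sum_j f_j\psi_{j+1}.$$

Let $\mathbb K=\mathbb Q(Y,Z)$, and let $\Lambda$ be the exterior algebra of the $\mathbb K$-vector space $\mathbb K[x]$. Identify $\Gamma\otimes\mathbb K$ with $\Lambda$ linearly by $Q_\kappa\mapsto x^{\kappa_1-1}\wedge\dots\wedge x^{\kappa_n-1}$, for strict partitions $\kappa=(\kappa_1>\dots>\kappa_n>0)$.

**Lemma 4.** *Under this identification, $L(f)$ is left exterior multiplication by $f$.*

*Proof.* We have $\psi_jQ_\kappa=Q_{(j,\kappa)}$, and $Q_\alpha$ is alternating in positive indices. ∎

Put $P_j(x)=\prod_{h\le j}(x+y_h)(x-z_h)$.

**Lemma 5.** *For $v\in W_{n-1}$, we have $\mathfrak C_{(v,\bar n)}=L(P_{n-1})\,\mathfrak C_v$.*

*Proof.* We have $L(P_{n-1})=[t^{2n-1}]\,c^{(n-1)}(t)T_t$. So (Q3) says that $\mathfrak C_{w_0}=L(P_{n-1})\cdots L(P_0)1$, which proves the lemma for the longest $v$. The operator $L(P_{n-1})$ commutes with $\partial_i^y$ for $0\le i\le n-2$. Applying these divided differences gives the lemma for every $v$. ∎

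## 3. A two-sided transition tree

This construction adapts the transition trees of Lascoux–Schützenberger (see [M1, Ch. IV]), Billey [B] and Tamvakis [T1].

Call a $(k,l)$-increasing element $w$ **terminal** if there is no pair $(i,j)$ with
$$k<i<j,\qquad w_i>w_j>l .$$
If $w$ is not terminal, take the lexicographically largest such pair and put $v=wt_{ij}$. The *children* of $w$ are the elements $vt_{hi}$, with $h<i$ and $h\neq0$, that have length $\ell(w)$. Iterating defines a rooted tree $\mathcal T(w)$.

**Lemma 6.** *The tree $\mathcal T(w)$ is finite and its nodes are $(k,l)$-increasing. The function $J_w$ is the sum of the $J_u$ over its terminal leaves $u$, counted with multiplicity.*

*Proof.* By maximality of $i$, the entries greater than $l$ to the right of position $i$ increase. By maximality of $j$, the entry $w_j$ is the largest of them that is smaller than $w_i$. Hence $\ell(v)=\ell(w)-1$.

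In $v$, the entries greater than $v_i$ to the right of position $i$ increase, starting with $v_j$. So $w$ is the only term in the first sum of (Q2). This gives
$$\mathfrak C_w=(y_i-z_{w_j})\,\mathfrak C_v+\sum_{w'\text{ child}}\mathfrak C_{w'}.\tag{5}$$

The element $v$ is $(k,l)$-increasing, and we have $i>k$ and $w_j>l$. Thus the operators $\partial^y_a$ for $a<k$ and $\partial^z_b$ for $b<l$ kill both $\mathfrak C_w$ and $(y_i-z_{w_j})\mathfrak C_v$. They therefore kill the sum in (5). By (Q1), every child is $(k,l)$-increasing. Setting $Y_{>k}=Z_{>l}=0$ in (5) gives $J_w=\sum J_{w'}$.

For a child $w'=vt_{hi}$, the increase in length forces $v(h)<v(i)$. So $w'_i<w_i$. To the right of position $i$, the element $w'$ agrees with $v$, except that one entry may be replaced by $-v_i<0$. The entries greater than $l$ there still increase. Hence the pair of positive integers $(i,w_i)$ decreases lexicographically along the nonterminal nodes of any branch. Every node has finitely many children, so the tree is finite. ∎

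## 4. A product formula for terminal elements

### 4.1 Parametrizations

Fix $r\geq0$ and $0\le m\le\min(k,l)$. Put $k'=k-m$ and $l'=l-m$.

Consider pairs of words $\sigma,\pi$ of lengths $r+l'$ and $r+k'$. The first $r$ letters of either word form its *head*, and the others form its *tail*. The pair is **good** if both tails decrease and there is no $i<j\le r$ with both $\sigma_i<\sigma_j$ and $\pi_i<\pi_j$. A good pair is **normal** if the head of $\sigma$ decreases.

A good pair defines a terminal element $w=w(\sigma,\pi)$ by
$$\begin{aligned}
w(i)&=i &&(1\le i\le m), & w(k+\sigma_i)&=-(l+\pi_i)&&(1\le i\le r),\\
w(k+1-i)&=l+\pi_{r+i}&&(1\le i\le k'),\qquad& w(k+\sigma_{r+i})&=l+1-i&&(1\le i\le l').
\end{aligned}$$
The unused positions, all greater than $k$, receive the unused values, all greater than $l$, in increasing order.

Conversely, let $w$ be terminal. The values $1,\dots,l$ occur unbarred and in increasing order, and the first $k$ entries are positive and increasing. So $w=w(\sigma,\pi)$ for a unique $(r,m)$ and a unique normal pair. We call $(r,m)$ the *class* of $w$.

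Shapes also have classes. Given $\lambda=(\mu|\nu)$, let $r$ be the length of $\mu$. Let $m\geq0$ be least such that $\nu_{l-m}\ge k-m$, where $\nu_0=\infty$. Then $\nu_{l'}\ge k'\ge\nu_{l'+1}$, and these inequalities characterize $m$. So the shapes of class $(r,m)$ are exactly those of the form
$$\mu_i=k+l+1+\alpha_i,\qquad \nu=(k'+\beta_1,\dots,k'+\beta_{l'},\gamma_1,\gamma_2,\dots).\tag{6}$$
Here $\alpha_1>\dots>\alpha_r\ge0$, the partition $\beta$ has at most $l'$ parts, and the partition $\gamma$ has $\gamma_1\le k'$.

Let $u_\nu\in S_\infty$ be the terminal element of class $(0,m)$ with
$$\sigma_i=\beta_i+l'+1-i,\qquad\pi_i=\gamma^*_i+k'+1-i.$$
Put $\Delta_\nu=\det(g_{\nu_i+j-i})$.

**Lemma 7.** $J_{u_\nu}=\Delta_\nu$.

*Proof.* Suppose that $u_\nu$ contains a pattern $2143$. The "1" lies after position $k$, because the first $k$ entries increase. Terminality then forces the "3" to be at most $l$. So "21" is an inversion among the values $1,\dots,l$, which is impossible.

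The code of $u_\nu$ at position $k+1-i$ is $l'+\gamma_i^*$, for $i\le k'$. Its nonzero entries after position $k$ are the parts of $\beta^*$. So the sorted code is $\nu^*$. Now apply (Q5) and the dual Jacobi–Trudi identity. ∎

### 4.2 The map $\Phi$

Introduce auxiliary variables, unrelated to $X$:
$$x=(x_1,\dots,x_r),\qquad\xi=(\xi_1,\dots,\xi_{l'}),\qquad\eta=(\eta_1,\dots,\eta_{k'}).$$
Write $f\equiv f'$ if $f$ and $f'$ have the same antisymmetrization under $S_r\times S_{l'}\times S_{k'}$. Modulo $\equiv$, the polynomials in these variables have the basis
$$M_\lambda=x^\alpha\xi^{\beta+\delta}\eta^{\gamma^*+\delta},$$
indexed by the shapes $\lambda$ of class $(r,m)$.

Put $P(x)=\prod_{i\le k}(x+y_i)\prod_{j\le l}(x-z_j)$. For $a\geq0$ we have
$$L(Px^a)=[t^{k+l+1+a}]\,c(t)T_t.\tag{7}$$
Let $\Phi=\Phi_{r,m}$ be the $\mathbb Z[Y,Z]$-linear map that respects $\equiv$ and satisfies
$$\Phi(M_\lambda)=\Omega_\lambda:=L(Px^{\alpha_1})\cdots L(Px^{\alpha_r})\,J_{u_\nu}.$$
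By Lemma 4, for arbitrary polynomials $f_i$ and $h$,
$$\Phi_{r,m}\big(f_1(x_1)\cdots f_r(x_r)\,h(\xi,\eta)\big)=L(Pf_1)\cdots L(Pf_r)\,\Phi_{0,m}(h).\tag{8}$$
The $\Omega_\lambda$ do not involve $Y_{>k}$ or $Z_{>l}$. So $\Phi$ commutes with $\partial^y_{k+j}$ and $\partial^z_{l+j}$ for all $j\ge1$.

**Proposition 8.** *For any words $\sigma,\pi$ of lengths $r+l'$ and $r+k'$,*
$$\Phi\big(\mathfrak S_\sigma(x,\xi;-Y_{>k})\;\mathfrak S_\pi(x,\eta;Z_{>l})\big)=\begin{cases}\mathfrak C_{w(\sigma,\pi)}&\text{if }(\sigma,\pi)\text{ is good},\\0&\text{otherwise}.\end{cases}$$
*In particular, $\Phi(\mathfrak S_\sigma(x,\xi)\mathfrak S_\pi(x,\eta))$ equals $J_{w(\sigma,\pi)}$ or $0$, respectively.*

*Proof.* Denote the left side by $F(\sigma,\pi)$. The operator $\partial^y_{k+j}$ sends it to $F(s_j\sigma,\pi)$ if $\ell(s_j\sigma)<\ell(\sigma)$, and to $0$ otherwise. The operator $\partial^z_{l+j}$ acts in the same way on $\pi$.

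*Step 1: reduction to normal pairs.* If a tail has an ascent, the argument of $\Phi$ is symmetric in two adjacent $\xi$ or $\eta$ variables. Then $F=0$.

Suppose that $\sigma_i<\sigma_{i+1}$ with $i<r$. Then $\mathfrak S_\sigma=\partial_i^x\mathfrak S_{\sigma s_i}$. For any $f$ and $h$, the polynomial $(\partial_i^xf)h-f\,\partial_i^xh$ is symmetric in $x_i,x_{i+1}$. Hence $F(\sigma,\pi)=F(\sigma s_i,\pi s_i)$ if $\pi_i>\pi_{i+1}$, and $F(\sigma,\pi)=0$ otherwise.

In the first case, the simultaneous swap preserves whether the pair is good, and it preserves $w(\sigma,\pi)$. In the second case the pair is not good. By repeating this step, we may assume that the pair is normal.

*Step 2: the case $r=0$.* Here $w(\sigma,\pi)=u_\nu$ for some $\nu$. By (Q6) and the definition of $\Phi$, the two sides agree when $Y_{>k}=Z_{>l}=0$.

The permutation $u_\nu$ has a descent at $k+j$ exactly when $j+1$ is a letter of $\sigma$ and $j$ is not. In that case $u_\nu s_{k+j}=w(s_j\sigma,\pi)$. In all other cases $\partial^y_{k+j}F=0$; when both letters occur, this is because $s_j\sigma$ has an ascent. The same statements hold for left descents and $\pi$.

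By induction on length, the difference of the two sides is therefore killed by all $\partial^y_{k+j}$ and $\partial^z_{l+j}$. It is a polynomial symmetric in each of the infinite sets $Y_{>k}$ and $Z_{>l}$, so it does not involve them. Hence it is zero.

*Step 3: the top pair.* For large $n$, let
$$\sigma^n=(n-k,n-k-1,\dots),\qquad \pi^n=(n-l,n-l-1,\dots).$$
Then $w(\sigma^n,\pi^n)=(u,\overline{n-r+1},\dots,\bar n)$, where $u\in S_{n-r}$ is the element of class $(0,m)$ defined by the two tails.

By (Q6), the argument of $\Phi$ is $\prod_{i\le r}P_{n-i}(x_i)/P(x_i)$ times the corresponding argument for the tails. So (8), Step 2 and Lemma 5 give
$$F(\sigma^n,\pi^n)=L(P_{n-1})\cdots L(P_{n-r})\,\mathfrak C_u=\mathfrak C_{w(\sigma^n,\pi^n)}.$$

*Step 4: descent from the top.* Consider the normal pairs in which the letters of $\sigma$ are at most $n-k$ and those of $\pi$ are at most $n-l$. We use downward induction on $\ell(\sigma)+\ell(\pi)$. Write $w=w(\sigma,\pi)$.

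Suppose that $\sigma\ne\sigma^n$. Let $j$ be the letter of $\sigma$ at the first place where the two words differ. Then $j<n-k$, and $j+1$ does not precede $j$. So $s_j\sigma$ is longer than $\sigma$, the pair $(s_j\sigma,\pi)$ is normal, and $w(s_j\sigma,\pi)=ws_{k+j}$.

- If $j$ is in the head, then $j+1$ is not in the head, so $w_{k+j}<0<w_{k+j+1}$.
- If $j$ is in the tail, then $j+1$ is not a letter, so $w_{k+j}\le l<w_{k+j+1}$.

In both cases $ws_{k+j}$ is longer than $w$. Applying $\partial^y_{k+j}$ to the formula for $(s_j\sigma,\pi)$ gives the formula for $(\sigma,\pi)$.

If $\pi\ne\pi^n$, choose a letter $j$ of $\pi$ in the same way. Then $(\sigma,s_j\pi)$ is normal and $w(\sigma,s_j\pi)=s_{l+j}w$. The numbers $w^{-1}(l+\pi_i)=-(k+\sigma_i)$, for $i\le r$, are negative and increasing. For any other $a\geq1$, the number $w^{-1}(l+a)$ lies in $[1,k]$ if $a$ is in the tail of $\pi$, and exceeds $k$ if $a$ is not a letter. Since $j$ and $j+1$ are not both in the tail, we get $w^{-1}(l+j)<w^{-1}(l+j+1)$. Applying $\partial^z_{l+j}$ completes the induction. ∎

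## 5. The basis

**Lemma 9.** *The $\Omega_\lambda$, taken over all shapes, are linearly independent over $\mathbb Z$.*

*Proof.* Take a nontrivial relation $\sum n_{\alpha,\nu}\Omega_\lambda=0$, and let $r$ be the least length of $\mu$ that occurs in it. By Lemmas 4 and 7, its component of exterior degree $r$ is
$$\sum_{\alpha}\Big(\sum_\nu n_{\alpha,\nu}\,\Delta_\nu|_{X=0}\Big)\,Px^{\alpha_1}\wedge\dots\wedge Px^{\alpha_r}=0.$$
These wedges are independent over $\mathbb K$, so each inner sum vanishes. But the $\Delta_\nu|_{X=0}=s_{\nu^*}(Y_{(k)}/Z_{(l)})$ with $\nu_{l+1}\le k$ are the hook Schur polynomials, which are linearly independent [BR]. This is a contradiction. ∎

For a shape $\lambda$ as in (6), put
$$\kappa=(k'+1+\alpha_1,\dots,k'+1+\alpha_r,\gamma_1,\gamma_2,\dots).$$
Then shapes of class $(r,m)$ correspond bijectively to pairs $(\beta,\kappa)$, where $\beta$ has at most $l'$ parts and $\kappa$ is $k'$-strict with exactly $r$ parts greater than $k'$. Define
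$$\theta_\kappa(x,\eta)=x^\alpha\eta^\delta\det\big(e_{\gamma_j+h-j}(\eta,x^{(j)})\big)_{1\le j,h\le\ell(\gamma)},$$
where
$$x^{(j)}=\{x_i: i\le r,\ \kappa_i+\gamma_j\le 2k'+r+j-i\}.$$
This polynomial depends only on $k'$ and $\kappa$.

**Lemma 10.** *We have $\Theta_\lambda=\Phi(\xi^{\beta+\delta}\theta_\kappa)$. The polynomials $\xi^{\beta+\delta}\theta_\kappa$ form a basis of $\mathbb Z[x,\xi,\eta]$ modulo $\equiv$.*

*Proof.* First let $\alpha$ be any vector of nonnegative integers, and let $\gamma$ be any integer vector with entries at most $k'$. Define $\mu$ and $\nu$ by (6). We claim that
$$\Phi\Big(x^\alpha\xi^{\beta+\delta}\eta^\delta\det\big(e_{\gamma_j+h-j}(\eta)\big)\Big)=\prod_{i<j}(1-R_{ij})\prod_{i<j,\ i\le r}(1+R_{ij})^{-1}\,c_{\mu_1}\cdots c_{\mu_r}g_{\nu_1}g_{\nu_2}\cdots.\tag{9}$$
By (7), the right side is $L(Px^{\alpha_1})\cdots L(Px^{\alpha_r})\Delta_\nu$. If $\gamma$ is a partition, the claim follows from (8), Lemma 7 and $\eta^\delta s_{\gamma^*}(\eta)\equiv\eta^{\gamma^*+\delta}$. For general $\gamma$, sort the rows belonging to $\gamma$ in both determinants. Either both determinants vanish, or both change by the same sign and $\gamma$ becomes a partition with parts at most $k'$. This proves (9).

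Now let $\lambda$ be a shape. We have $\mu_i\ge k+l+1+r-i$, and $\nu_j\ge k'$ for $j\le l'$. So $\mathcal C(\lambda)$ contains every pair $i<j$ with $i\le r$ and $j\le r+l'$. Since $\mu_i=\kappa_i+l+m$, for $i\le r$ we also have
$$(i,\,r+l'+j)\notin\mathcal C(\lambda)\iff x_i\in x^{(j)}.$$
Thus $\Theta_\lambda$ is obtained from (9) by inserting a factor $1+R_{i,r+l'+j}$ for each $x_i\in x^{(j)}$. On the left side of (9), this factor adjoins $x_i$ to the alphabet in row $j$. This proves the first assertion.

Finally, $\xi^{\beta+\delta}\theta_\kappa$ is homogeneous and is congruent to $M_\lambda$ plus terms of higher degree in $x$. The second assertion follows by unitriangularity. ∎

## 6. Positivity

Let $v=w(\sigma,\pi)$ be terminal of class $(r,m)$, with $(\sigma,\pi)$ normal. Let $\sigma^\circ$ be $\sigma$ with its tail reversed. The longest divided difference in $\xi$ sends both $\mathfrak S_\sigma$ and $\xi^\delta\mathfrak S_{\sigma^\circ}$ to $\mathfrak S_{\sigma^\circ}$. So these two polynomials have the same antisymmetrization in $\xi$.

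The nilCoxeter definition of type A Schubert polynomials gives
$$\mathfrak S_{\sigma^\circ}(x,\xi)=\sum\mathfrak S_{\sigma'}(x,0,0,\dots)\,\mathfrak S_\tau(\xi),$$
summed over reduced factorizations $\sigma^\circ=\sigma'(1_r\times\tau)$. The only possible descent of $\tau$ is $l'$. So $\mathfrak S_\tau(\xi)=s_\beta(\xi)$ for a partition $\beta$, and $\beta$ determines the factorization.

To expand $\mathfrak S_{\sigma'}(x,0,0,\dots)$, run the construction of §3 on $\sigma'$ with parameters $(r,0)$, allowing only $h>0$. This is the truncated Lascoux–Schützenberger tree (compare [KY]). Its terminal leaves are words $\rho$ of length $r$. Let $d^\sigma_{\rho,\beta}$ be the number of terminal leaves equal to $\rho$. Set it to zero if $\beta$ does not arise from a factorization. The type A transition equation [M1, Ch. IV] gives
$$\mathfrak S_{\sigma^\circ}(x,\xi)=\sum_{\rho,\beta}d^\sigma_{\rho,\beta}\,\mathfrak S_\rho(x)\,s_\beta(\xi).\tag{10}$$

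Now regard $(\rho,\pi)$ as a pair of class $(r,0)$ **for the parameters $(k',0)$**. If it is good, denote its signed permutation by $w^\flat(\rho,\pi)$. For these parameters, Proposition 8 and (Q4) give
$$\Phi(\mathfrak S_\rho\mathfrak S_\pi)=\sum_\kappa e_\kappa^{w^\flat(\rho,\pi)}\,\Theta_\kappa .$$
Apply Lemmas 9 and 10 with the same parameters. They show that only partitions $\kappa$ with exactly $r$ parts greater than $k'$ occur, and that
$$\mathfrak S_\rho(x)\,\mathfrak S_\pi(x,\eta)\equiv\sum_\kappa e_\kappa^{w^\flat(\rho,\pi)}\,\theta_\kappa(x,\eta).\tag{11}$$
If $(\rho,\pi)$ is not good, the same argument gives $\mathfrak S_\rho\mathfrak S_\pi\equiv0$.

Congruence (11) involves only the auxiliary variables, so we may use it for the original parameters $(k,l)$. Combining it with (10) gives
$$\mathfrak S_\sigma(x,\xi)\,\mathfrak S_\pi(x,\eta)\equiv\sum_{\lambda\leftrightarrow(\beta,\kappa)}N^v_\lambda\;\xi^{\beta+\delta}\theta_\kappa,\tag{12}$$
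where we define
$$N^v_\lambda=\sum_{\rho:\ (\rho,\pi)\text{ good}}d^\sigma_{\rho,\beta}\;e^{w^\flat(\rho,\pi)}_\kappa,\qquad N^w_\lambda=\sum_{v}N^v_\lambda.\tag{13}$$
Here $N^v_\lambda=0$ if $v$ and $\lambda$ have different classes. The second sum is over the terminal leaves $v$ of $\mathcal T(w)$.

**Proof of Theorem 1.** Apply $\Phi$ to (12). Proposition 8 and Lemma 10 give $J_v=\sum N^v_\lambda\Theta_\lambda$ for terminal $v$. Lemma 6 extends this to all $(k,l)$-increasing $w$.

Linear independence follows from Lemmas 9 and 10. By (Q6), the products $\mathfrak S_\sigma(x,\xi)\mathfrak S_\pi(x,\eta)$ span $\mathbb Z[x,\xi,\eta]$. So Proposition 8 shows that each $\Theta_\lambda$ is an integer combination of functions $J_w$. ∎

**Proof of Theorem 2.** Substitute Theorem 1 and $G_u=\sum a^u_\lambda s_\lambda$ into (2). The factors in (4) involve disjoint sets of variables, so the nonzero products are linearly independent. Invariance follows from that of $c$, $g$ and the Schur polynomials. ∎

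**Examples.** Take $k=l=1$.

- The example of §1.2 becomes the single term $J_{231}=\Theta_{\emptyset|2}=g_2$.
- The tree of $14523$ is $14523\to3412\to3\bar21$. So $J_{14523}=\Theta_{3|1}=c_3g_1-2c_4$.
- The element $3\bar241$ is terminal, with $\sigma=(1,3)$ and $\pi=(1,2)$. For $\mathfrak a=(1,3)$ and $\mathfrak b=(1)$, formula (4) reads
$$\mathfrak C_{3\bar241}=\Theta_{4|1}+\Theta_{3|2}+\Theta_{3|1}\,s_1(y_2,y_3).$$

## 7. Type D

We work over $\mathbb Z[\frac12]$. Let $\widetilde W_\infty\subset W_\infty$ consist of the elements with an even number of negative entries. Its simple reflections are $s_\Box=s_0s_1s_0$ and $s_1,s_2,\dots$. On either side, $\partial_\Box=s_0\partial_1s_0$.

Facts (Q1) and (Q2) hold for the $\mathfrak D_w$, with $h=-i$ omitted from (Q2) [IMN]. Hence Lemma 6 holds for $I_w$, with the same proof.

### 7.1 The product formula

Conjugation by $s_0$ exchanges $s_\Box$ and $s_1$. The uniqueness in (Q1) therefore gives $\mathfrak D_{s_0ws_0}=s_0^ys_0^z\mathfrak D_w$.

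For $w\in W_\infty\setminus\widetilde W_\infty$, define $\mathfrak D_w=s_0^y\mathfrak D_{ws_0}$, and give $w$ the type D length of $ws_0$. The type D divided difference equations then hold for all $w\in W_\infty$. Moreover,
$$\mathfrak D_{ws_0}=s_0^y\mathfrak D_w,\qquad\mathfrak D_{s_0w}=s_0^z\mathfrak D_w.\tag{14}$$

For $f=\sum f_jx^j$, put
$$L^\pm(f)=\tfrac12\Big(\sum_jf_j\psi_j\pm f_0\Big).$$
Define linear isomorphisms $\iota_0$ and $\iota_1$ from $\Gamma\otimes\mathbb K$ onto the even and odd parts of $\Lambda$. Both send $2^{-n}Q_{(\kappa_1,\dots,\kappa_n)}$ to $x^{\kappa_1}\wedge\dots\wedge x^{\kappa_n}$, with a last factor $x^0$ appended when the parity requires it.

The function $Q_\alpha$ is alternating in adjacent indices with positive sum, and $Q_{(\kappa,0)}=Q_\kappa$. Hence $\psi_0Q_\kappa=(-1)^{\ell(\kappa)}Q_\kappa$. This gives the analogue of Lemma 4:
$$\iota_1L^+(f)=f\wedge\iota_0,\qquad\iota_0L^-(f)=f\wedge\iota_1.\tag{15}$$

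Let $\tilde w_0$ be the longest element of $\widetilde W_n$. Proposition 4.10 of [T], which is equivalent to [IMN, Thm. 1.2], states after expanding its $\star$-action that
$$\mathfrak D_{\tilde w_0}=2^{1-n}\sum_{S\subset[1,n-1]}\ \prod_{i\in S}(-1)^iP_{n-i}(0)\prod_{\substack{i<j\\ i,j\notin S}}\frac{1-R_{ij}}{1+R_{ij}}\ \prod_{i\notin S}c^{(n-i)}_{2n-2i}.$$
The right side is $L^-(P_{n-1})L^+(P_{n-2})L^-(P_{n-3})\cdots1$, with $n-1$ factors.

The operator $L^\pm(P_j)$ commutes with the right divided differences of $\widetilde W_j$. Also $s_0^yL^\pm(P_j)=L^\mp(P_j)s_0^y$ for $j\ge1$. Using (14), the proof of Lemma 5 now gives, for $n\ge2$ and $v\in W_{n-1}$,
$$\mathfrak D_{(v,\bar n)}=L^{\pm}(P_{n-1})\,\mathfrak D_v,$$
where the sign is $+$ exactly when $v$ has an even number of negative entries.

For $k\ge1$ and $l\ge0$, put $S_\nu=I_{u_\nu}$. Define $\Phi^D$ in the same way as $\Phi$, using alternating signs:
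$$\Phi^D(M_\lambda)=L^{(-1)^{r-1}}(Px^{\alpha_1})\cdots L^-(Px^{\alpha_{r-1}})\,L^+(Px^{\alpha_r})\,S_\nu .$$
Explicitly,
$$L^\pm(Px^a)=\tfrac12\big([t^{k+l+a}]\,c(t)T_t\pm\delta_{a,0}P(0)\big).$$

The proof of Proposition 8 used three type C inputs: Lemma 4, Lemma 5, and the divided difference equations with positive index. We now have the type D form of each. So the same proof gives
$$\Phi^D\big(\mathfrak S_\sigma(x,\xi;-Y_{>k})\,\mathfrak S_\pi(x,\eta;Z_{>l})\big)=\mathfrak D_{w(\sigma,\pi)}\tag{16}$$
for good pairs, and $0$ for all other pairs.

### 7.2 Explicit formulas for $S_\nu$

There are three cases.

**(i) $m>0$.** Then $u_\nu$ fixes $1$. The nilCoxeter series $C(x)$ and $D(x)$ of [T] agree once the generators $u_0,u_\Box,u_1$ are set to zero. Hence $S_\nu=\Delta_\nu$.

**(ii) $l=0$.** Then $S_\nu$ is an eta polynomial [BKT2], [T, §4.5]. It equals $\Delta_\nu$ if $\nu_1<k$. If $\nu_1=k$, it equals $\frac12\big(\Delta_\nu+y_1\cdots y_k\,\Delta_{(\nu_2,\nu_3,\dots)}\big)$.

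**(iii) $m=0$ and $l\ge1$.** Let $\Psi$ be the map $\Phi^D$ for the parameters $(k,0)$ and the class $(l,0)$. It is explicit by (ii). Put
$$U=\Psi\big(x^{\beta+\delta}\,\eta^\delta\,s_{\gamma^*}(x,\eta/Z_{(l)})\big).$$
The series used by $\Psi$ is $Q(t)\prod_{i\le k}(1+y_it)=g(t)\prod_{j\le l}(1+z_jt)$. Substituting this product, write
$$U=\sum_\tau U_\tau\,s_\tau(Z_{(l)}),$$
where each $U_\tau$ is a polynomial in the $g_i$ and $y_1\cdots y_k$. Then
$$S_\nu=2^{l-1}\sum_\chi\Big(U_{2\chi+\delta}+(-1)^lz_1\cdots z_l\,U_{2\chi+\delta+1^l}\Big)\,s_\chi(z_1^2,\dots,z_l^2),\tag{17}$$
summed over partitions $\chi$ with at most $l$ parts.

*Proof of (17).* This is a push-forward computation of the kind in [PR]. Write $u_\nu=w(\sigma,\pi)$. Obtain $u''$ from $u_\nu$ by replacing each value $j\le l$ by $-j$. Obtain $u'$ by replacing it by $-(l+1-j)$ instead.

For the parameters $(k,0)$, the element $u'$ is terminal, with normal pair $(\sigma,1_l\times\pi)$. After setting $Z_{>l}=0$, we have $\mathfrak S_{1_l\times\pi}\equiv\eta^\delta s_{\gamma^*}(x,\eta/Z_{(l)})$ by [T, §1.3]. So (16) identifies $U$ with $\mathfrak D_{u'}$ at $Y_{>k}=Z_{>l}=0$.

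The element $u''$ is longest in the coset $\widetilde W_lu''$. So the longest left divided differences of $S_l$ and of $\widetilde W_l$ send $\mathfrak D_{u''}$ to $\mathfrak D_{u'}$ and to $\mathfrak D_{s_0^lu_\nu}$, respectively. A longest divided difference is given by dividing by the product of the positive roots and summing over the group. Comparing the two groups and using (14), we get
$$S_\nu=(s_0^z)^l\sum_\epsilon\epsilon\Big(U\Big/\prod_{i<j\le l}(z_i+z_j)\Big),$$
summed over the even sign changes $\epsilon$ of $z_1,\dots,z_l$.

All sign changes fix the $U_\tau$. Moreover,
$$\frac{s_\tau(Z_{(l)})}{\prod_{i<j}(z_i+z_j)}=\frac{\det(z_i^{\tau_j+l-j})}{\prod_{i<j}(z_i^2-z_j^2)}.$$
The sum over $\epsilon$ multiplies this by $2^{l-1}$ if the exponents $\tau_j+l-j$ are all even or all odd, and kills it otherwise. These two cases give the two terms of (17). ∎

Since $\prod_j(1-z_j^2t^2)=c(t)/g(t)$, every $S_\nu$ is a polynomial in the $c_i$, the $g_i$ and the two Euler classes. The operators $L^\pm(Px^a)$ preserve this property.

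### 7.3 Proof of Theorem 3

Let $k,l\geq1$. Define
$$H^+_\lambda=(s_0^z)^r\,\Phi^D(\xi^{\beta+\delta}\theta_\kappa),\qquad H^-_\lambda=s_0^ys_0^zH^+_\lambda .$$
Each of $s_0^y$ and $s_0^z$ fixes $c$ and $g$ and negates one Euler class. Each therefore exchanges $L^+(Px^a)$ and $L^-(Px^a)$. If $m>0$, which is equivalent to $\nu_l<k$, then (i) gives $H^+_\lambda=H^-_\lambda$.

*Expansion.* Let $v\in\widetilde W_\infty$ be terminal. Multiply it on the right by $s_0$ if $v_1<0$. Then multiply on the left by $s_0$ if the entry $\bar1$ occurs. The result $v^+$ is terminal in the type C sense, say of class $(r,m)$.

We have $v=s_0^iv^+s_0^j$, where $i+j$ has the parity of $r$, and $j=1$ exactly when $v_1<0$. Apply $\Phi^D$ to (12) for $v^+$, and use (16), (14) and Lemma 6. This gives
$$I_w=\sum_v\sum_\lambda N^{v^+}_\lambda\,H_\lambda^{\operatorname{sign}(v_1)},\tag{18}$$
where $v$ runs over the terminal leaves of the type D tree of $w$. As in Theorem 1, equations (16) and (14) also show that every $H_\lambda^\pm$ is an integer combination of functions $I_w$.

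*Independence.* By Lemma 10, it suffices to treat
$$\Omega^+_\lambda=(s_0^z)^r\Phi^D(M_\lambda)\quad\text{for all }\lambda,\qquad\Omega_\lambda^-=s_0^ys_0^z\Omega^+_\lambda\quad\text{for }m=0.$$
Take a nontrivial relation, and let $r_0$ be the least $r$ that occurs. Apply $(s_0^z)^{r_0}$, and then $\iota_{r_0\bmod2}$. By (15), the terms with $r>r_0$ have no component of exterior degree $r_0$.

For $r=r_0$, that component is $Px^{\alpha_1}\wedge\dots\wedge Px^{\alpha_r}$ times a scalar:

- For $\Omega_\lambda^+$, the scalar is $I_{u_\nu}|_{X=0}=s_{\nu^*}(Y_{(k)}/Z_{(l)})$.
- For $\Omega^-_\lambda$, it is $I_{s_0u_\nu s_0}|_{X=0}$. This vanishes, because $s_0u_\nu s_0\notin S_\infty$ when $m=0$.

As in Lemma 9, the coefficients of all $\Omega^+_\lambda$ with $r=r_0$ vanish. Applying $s_0^ys_0^z$ to the relation gives the same conclusion for the $\Omega^-_\lambda$. This contradicts the choice of $r_0$.

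Finally, substitute (18) into the type D form of (2), which is [T, Prop. 4.13]. Uniqueness follows as before. Invariance holds because the Euler classes are fixed by $\widetilde W_k$ and $\widetilde W_l$. ∎

## 8. Why the basis cannot consist of mixed Stanley functions

We return to type C.

**Proposition 11.** *(a) Every $\Theta_\lambda$, and hence every $J_w$, is a nonnegative integer combination of the $\Omega_\lambda$.*

*(b) For $k=l=1$, there is no linearly independent set of functions $J_u$ in which every $J_w$ expands with nonnegative coefficients.*

*Proof.* (a) For the parameters $(k',0)$, the Grassmannian element $w_\kappa$ has $\sigma=(r,\dots,1)$, and the head of its word $\pi$ increases. By (Q4), Proposition 8 and Lemmas 9 and 10,
$$\theta_\kappa\equiv x^\delta\eta^\delta\,\mathfrak S_{\pi^\circ}(x,\eta),$$
where $\pi^\circ$ is $\pi$ with its tail reversed. By [BKTY], $\mathfrak S_{\pi^\circ}$ is a nonnegative combination of products of a Schur polynomial in $x$ and one in $\eta$. Multiply by $\xi^{\beta+\delta}$ and apply $\Phi$.

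(b) In class $(1,0)$, each of $x,\xi,\eta$ is a single variable and all pairs of words are good. Let $\mathcal U$ be the span of $\Phi(x^2\xi)$, $\Phi(x^2\eta)$ and $\Phi(x\xi\eta)$. By (a) and Lemma 9, if a positive combination of functions $J_u$ lies in $\mathcal U$, then so does each $J_u$ in it.

The Schubert polynomials in $x,\xi$ of degree at most one in $\xi$ are $x^a$, $x^{a+1}\xi$ (for $a\geq 0$) and $x+\xi$. So the $J_v\in\mathcal U$ with $v$ terminal are exactly the images under $\Phi$ of
$$x^2\xi,\qquad x^2\eta,\qquad x\xi(x+\eta),\qquad x\eta(x+\xi).$$
By Lemma 6, these four generate the same cone as all the $J_w\in\mathcal U$. Their coordinates are $(1,0,0)$, $(0,1,0)$, $(1,0,1)$ and $(0,1,1)$, so each spans an extreme ray.

A set as in (b) would have to contain a positive multiple of each of the four. This is impossible, since they are linearly dependent. ∎
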